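\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\vec#1{\boldsymbol{#1}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\begin{document}
\title{\bf Steiner-tree confinement binds relativistic tetraquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal-tree model of linear confinement is considered with a relativistic kinetic energy. It is proved to bind $(Q,Q,\bar q,\bar q)$ below the two-meson threshold for all quark and antiquark masses, including equal or vanishing ones. The proof is analytic and uses the exact meson wave function, which is shown to be a positive superposition of Gaussians.
\end{abstract}

\section{Introduction}
Weakly bound four-body systems are easily missed. In atomic physics, a first attempt on the positronium molecule found no binding, and the matter was settled only by the analytic proof of Hylleraas and Ore \cite{HO}. They had the advantage that the threshold, two hydrogen-like atoms, is known in closed form.

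In hadron physics, a similar question arises for two quarks and two antiquarks linked by strings of minimal total length. This potential extends the flip--flop model of Lenz et al.\ \cite{Lenz} and is supported by lattice QCD \cite{Okiharu}. For a review, see \cite{Richard}. With non-relativistic kinematics, Vijande et al.\ \cite{VVR} found numerically that $(Q,Q,\bar q,\bar q)$ is bound, by less than $1\%$ for equal masses, and more deeply for unequal ones. An analytic argument was given by Ay et al.\ \cite{ARR} for mass ratios $M/m>6402$.\footnote{It rests on the inequality $U\le\frac{\sqrt3}{2}(r_{12}+r_{34})+z$, where $z$ is the distance between the centres of the two pairs. This cannot hold everywhere: if both antiquarks sit midway between the quarks, then $U=r_{12}$. The inequality is not used here.}

Light quarks, however, are relativistic, and the effect of the kinematics on the meson energy is far larger than such a binding. The indications have been discouraging. Carlson and Pandharipande \cite{CP}, who used $\sqrt{p^2+m^2}$ with flux tubes, found no stable exotic. More recently, a numerical study of pairwise models showed that relativistic kinematics lowers the threshold more than the tetraquark, so that a larger mass ratio is needed for binding \cite{RVV}.

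It is shown below that in the string model the tetraquark survives, whatever the masses. The difficulty is that the meson is no longer solvable and that its shape changes with $M$ and $m$. It is therefore kept exact, and only a few of its properties, valid for all masses, are used.

\section{Flavour independence and relativistic kinematics}
The quarks $1,2$ have mass $M$, the antiquarks $3,4$ have mass $m$, and the string tension is unity. At zero total momentum, and without the rest masses, the Hamiltonian is
\begin{equation}\label{H}
H=\sum_{i=1}^4T_i(p_i)+U,\qquad T_i(p)=\sqrt{p^2+m_i^2}-m_i,
\end{equation}
with $U=\min(V_A,V_B,V_4)$, where
\[
V_A=r_{13}+r_{24},\quad V_B=r_{14}+r_{23},\quad
V_4=\min_{k,l}\,(r_{1k}+r_{2k}+r_{kl}+r_{l3}+r_{l4}),
\]
and $k,l$ are the two junctions. As in \cite{Richard,VVR,ARR}, no antisymmetrisation is imposed. A meson is governed by $h=2T(p)+r$, with $T=(T_1+T_3)/2$. Its ground-state energy is $E_2$ and its normalised wave function is $\phi>0$.

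\medskip\noindent{\bf Theorem.} {\it For all $M\ge0$ and $m\ge0$, the spectrum of $H$ below $2E_2$ is discrete, and its lowest point satisfies
\begin{equation}\label{main}
E_4\le(1-4\times10^{-6})\,2E_2 .
\end{equation}
The same holds if the quarks, the antiquarks, or both, are given a non-relativistic kinetic energy $p^2/2m_i$ with $m_i>0$, and also if $V_4$ is omitted from $U$.}
\medskip

The constant in (\ref{main}) is far from the actual binding. Its interest is that it depends neither on the masses nor on the string tension.

The kinetic energy will be written as an integral over displacements \cite[Thm.~7.12]{LL},
\[
T_i(p)=\int J_i(\xi)\,(1-\cos\vec p\cdot\vec\xi)\,d^3\xi,\qquad
J_i(\xi)=\frac{m_i^2K_2(m_i\xi)}{2\pi^2\xi^2},
\]
with $J_i=1/(\pi^2\xi^4)$ for $m_i=0$. Let $J=(J_1+J_3)/2$ and $j(\xi)=\frac{4\pi}{3}\xi^4J(\xi)$. Since $(z^2K_2)'=-z^2K_1<0$, the function $j$ is non-increasing.

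The trial meson $\exp(-2r^2/u^2)$ has the energy
\[
2\int J(\xi)\,(1-e^{-\xi^2/u^2})\,d^3\xi+\frac{u}{\sqrt\pi}.
\]
Choose the unit of length so that its minimum $E_G$ is reached at $u=1$, and the unit of energy so that the tension remains unity. This rescales the masses and multiplies the $T_i$ by a common constant, which affects none of the properties used below. Stationarity gives
\[
c\equiv\int_0^\infty j(\xi)\,e^{-\xi^2}d\xi=\frac1{12\sqrt\pi}.
\]
Now $j$ is a positive superposition of the indicator functions of intervals $[0,Z]$, $Z\le\infty$. Hence, for $\theta\ge0$,
\begin{equation}\label{rule}
\int_0^Z\theta\,d\xi\le C\int_0^Ze^{-\xi^2}d\xi\ \ \text{for all }Z
\quad\Longrightarrow\quad\int_0^\infty j\,\theta\,d\xi\le C\,c .
\end{equation}
For a non-relativistic particle, finite differences become gradients and $j_i$ is a point mass $1/m_i$ at the origin. The rule (\ref{rule}) is still valid, by letting $Z\to0$, as the functions $\theta$ used below are continuous. This case thus needs no separate treatment.

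\section{Gaussian content of the meson}
Let $G_s(r)=(2\pi s)^{-3/2}e^{-r^2/2s}$. The first property is that
\begin{equation}\label{mix}
\phi(r)=\int_0^\infty G_s(r)\,\mu(ds),\qquad\mu\ge0 .
\end{equation}
Indeed, by Bernstein's theorem, the square-integrable functions of this form are those which are completely monotone in $r^2$. They form a closed cone, since complete monotonicity is preserved in the limit \cite[Ch.~1]{SSV}. By the usual subordination formula, $e^{-\tau r}$ and $e^{-\tau T_i(p)}$ are positive superpositions of Gaussians in $r$ and $p$, respectively. Products and convolutions of centred Gaussians are centred Gaussians, so both operators preserve the cone. By the Trotter formula, so does $e^{-\tau h}$. Finally, $\phi$ is proportional to the limit of $e^{-\tau(h-E_2)}G_1$ as $\tau\to\infty$.

As $\phi$ is normalised, $G_{s+s'}(0)\,\mu(ds)\,\mu(ds')$ is a probability measure. Denote its average by $\E$, and set
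\[
u=\sqrt{2(s+s')},\qquad u_k=\E\,u^k .
\]
The overlap of two displaced meson wave functions is then
\begin{equation}\label{S}
S(x)=(\phi*\phi)(x)=\E\,e^{-x^2/u^2}.
\end{equation}
The second property is that $u$ cannot be spread too widely about $1$. For all masses,
\begin{equation}\label{moments}
u_{-1}\le1\le u_1,\qquad1\le u_2\le2.07,\qquad u_4\le4.26 .
\end{equation}

The first inequality comes from the virial theorem, $\langle r\rangle=2\langle pT'\rangle$, which holds both for $\phi$ and for the best Gaussian. It gives $E_2=2\langle\Omega\rangle_\phi$ and $E_G=2\langle\Omega\rangle_G$, with $\Omega=T+pT'$. This function is increasing and convex, as $(T_i+pT_i')''=3m_i^4(p^2+m_i^2)^{-5/2}$, or $3/m_i$ in the non-relativistic case. By (\ref{S}), the momentum distribution of $\phi$ is the average of that of the best Gaussian dilated by $1/u$. Jensen's inequality thus yields
\[
\langle\Omega(u_{-1}p)\rangle_G\le\E\,\langle\Omega(p/u)\rangle_G=E_2/2\le\langle\Omega(p)\rangle_G .
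\]
Hence $u_{-1}\le1$, and in turn $u_1\ge1$ and $u_2\ge1$. Moreover, $T\le pT'$ implies
\begin{equation}\label{E2}
E_2\le E_G\le2\langle r\rangle_G=2/\sqrt\pi .
\end{equation}

The upper bounds on $u_2$ and $u_4$ come from the sum rule
\begin{equation}\label{sumrule}
\int r\,\phi\,d^3r=E_2\int\phi\,d^3r<\infty .
\end{equation}
To prove it, project the wave equation on $e^{-r^2/R^2}$. Since $T\le\text{const}\,(p+p^2)$, the kinetic term is $O(R^{1/2})$ by the Schwarz inequality. Therefore $\int_{r<R}r\phi=O(R^{1/2})$, and a sum over dyadic shells shows that $\phi$ is integrable. The kinetic term is then at most $2\|\phi\|_1\|Te^{-r^2/R^2}\|_\infty$, which tends to zero, and (\ref{sumrule}) follows by monotone convergence. As $\phi$ is decreasing, one also gets $\phi=O(r^{-4})$, so that $r\phi$ and $T_i\phi$ are square integrable.

Let $\psi(p)=\hat\phi(p)/\hat\phi(0)$. By (\ref{S}), $\psi^2=\E[u^3e^{-u^2p^2/4}]/u_3$, whence
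\[
\int_0^\infty\frac{1-\psi^2}{p^2}\,dp=\frac{\sqrt\pi}{2}\frac{u_4}{u_3},\qquad
\int_0^\infty\psi^2dp=\sqrt\pi\,\frac{u_2}{u_3}.
\]
Since $\int_0^\infty[1-\sin(pr)/(pr)]\,p^{-2}dp=\pi r/4$, the sum rule reads $\int_0^\infty(1-\psi)\,p^{-2}dp=\pi E_2/4$. For any $\lambda>0$,
\[
2(1-\psi)=1-\psi^2+(1-\psi)^2\ge1-\psi^2+\frac{\lambda^2p^2}{1+\lambda^2p^2}-\lambda^2p^2\psi^2 .
\]
Dividing by $p^2$, integrating, and optimising $\lambda$, one obtains
\[
\frac{u_4}{u_3}+\frac\pi8\,\frac{u_3}{u_2}\le\sqrt\pi\,E_2\le2 .
\]
By H\"older's inequality, both ratios are at least $v=u_3^{1/3}$. Thus $v\le v_0=2/(1+\pi/8)<1.4361$. Then $u_2\le v_0^2<2.07$, and $u_4\le v^3(2-\pi v/8)\le v_0^4<4.26$, since the middle expression increases on $[0,v_0]$. This completes (\ref{moments}).

\section{Exchange of strings}
The trial function is a Heitler--London sum with a correlation factor,
\[
\Psi=\Phi\chi,\qquad\Phi=F_A+F_B,\qquad\chi=\tfrac14\,[f(r_{12})+f(r_{34})],
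\]
where $F_A=\phi(r_{13})\phi(r_{24})$, $F_B=\phi(r_{14})\phi(r_{23})$, and
\begin{equation}\label{f}
f(x)=2e^{-0.4x^2}+g(x),\qquad
g(x)=\begin{cases}1,&x\le3,\\3.06/x-0.02,&3\le x\le153,\\0,&x\ge153.\end{cases}
\end{equation}

Let a prime denote the displacement of particle $i$ by $\vec\xi$. The ground-state representation of a non-local kinetic energy (see, e.g., \cite{FLS}) is
\begin{equation}\label{gsr}
\langle\Psi|T_i|\Psi\rangle=\langle\Phi\chi^2|T_i\Phi\rangle
+\frac12\int d^3\xi\,J_i(\xi)\int\Phi\Phi'\,(\chi-\chi')^2 .
\end{equation}
It follows from the identity
\[
(\Phi\chi-\Phi'\chi')^2=(\Phi-\Phi')(\Phi\chi^2-\Phi'\chi'^2)+\Phi\Phi'(\chi-\chi')^2 .
\]
The meson equation gives $(H-2E_2)F_{A,B}=(U-V_{A,B})F_{A,B}$. Since $U\le\min(V_A,V_B)$, it follows that $\Phi\,(H-2E_2)\Phi\le-|V_A-V_B|F_AF_B$.

When a quark is displaced, $\vec x=\vec r_2-\vec r_1$ becomes $\vec x'$, and the integral of $\Phi\Phi'$ over the antiquarks is $2S(|\vec x-\vec x'|)+2S(x)S(x')$. The same holds with the roles of quarks and antiquarks reversed. Altogether,
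\begin{equation}\label{split}
\langle\Psi|H-2E_2|\Psi\rangle\le\mathcal D+\mathcal X-\mathcal G ,
\end{equation}
where, with $\xi=|\vec x-\vec x'|$,
\begin{align*}
\mathcal D&=\frac14\iint J(\xi)\,S(\xi)\,[f(x)-f(x')]^2\,d^3x\,d^3x',\\
\mathcal X&=\frac14\iint J(\xi)\,S(x)S(x')\,[f(x)-f(x')]^2\,d^3x\,d^3x',\\
\mathcal G&=\int\chi^2\,|V_A-V_B|\,F_AF_B .
\end{align*}

Consider first the gain $\mathcal G$. Its weight $|V_A-V_B|F_AF_B$ is symmetric under $(1,2)\leftrightarrow(3,4)$, and $\chi^2\ge2\chi-1$. Therefore
\begin{equation}\label{Gw}
\mathcal G\ge\int w(x)\,[f(x)-1]\,d^3x,\qquad
w(x)=\int|V_A-V_B|\,F_AF_B\,d^3r_3\,d^3r_4 .
\end{equation}
It will be shown that
\begin{equation}\label{w}
0.63\,x\left(\E\,e^{-1.1x^2/u^2}\right)^2\le w(x)\le x\,S(x)^2 .
\end{equation}

At fixed $\vec x$, the two antiquarks are independent. Each has the weight $\phi(r)\phi(r')$, of total mass $S(x)$, where $r$ and $r'$ are its distances to the quarks. With $\delta=r-r'$, one has $V_A-V_B=\delta_3-\delta_4$. The distribution of $\delta$ is even and supported in $[-x,x]$, so $|\delta_3-\delta_4|$ can be replaced by $\max(|\delta_3|,|\delta_4|)$. If $I(\eta)$ is the weight of the region $|\delta|\le\eta x$, then
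\begin{equation}\label{wI}
w(x)=x\int_0^1\left[S(x)^2-I(\eta)^2\right]d\eta .
\end{equation}
This gives the upper bound in (\ref{w}).

For the lower bound, insert (\ref{mix}) and consider the contribution $I_{ss'}$ of $G_s(r)G_{s'}(r')$ to $I$. At fixed $s+s'$, it is largest for $s=s'$. To see this, note that the volume element is $2\pi rr'\,dr\,dr'/x$, and that $rG_s=-\gamma_s'/2\pi$, where $\gamma_s$ is the one-dimensional normal density of variance $s$. With $\alpha=r+r'$ and $d=\eta x$,
\begin{equation}\label{Iss}
I_{ss'}=\frac1{2\pi x}\int_x^\infty d\alpha\int_{-d}^{d}d\delta\;(\partial_\alpha^2-\partial_\delta^2)\,n(\alpha,\delta).
\end{equation}
Here $n=\gamma_s(r)\gamma_{s'}(r')/2$ is the bivariate normal density with variances $s+s'$ and covariance $\kappa=s-s'$. It obeys Plackett's identity $\partial_\kappa n=\partial_\alpha\partial_\delta n$ \cite{Plackett}, and also
\[
(\partial_\alpha^2-\partial_\delta^2)\,n=\partial_r\partial_{r'}n=\frac{\alpha^2-\delta^2}{4ss'}\,n .
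\]
Hence
\[
\frac{\partial I_{ss'}}{\partial\kappa}=-\frac{x^2-d^2}{8\pi x\,ss'}\,\bigl[n(x,d)-n(x,-d)\bigr],
\]
whose sign is opposite to that of $\kappa$, as required.

For $\kappa=0$, the integral (\ref{Iss}) factorises and equals $G_{s+s'}(0)\,e^{-z}P_z(\eta)$, where $z=x^2/u^2$ and
\begin{equation}\label{P}
P_z(\eta)=\erf(\eta\sqrt z)+\eta\,e^{z(1-\eta^2)}\erfc\sqrt z
\end{equation}
is the probability that $|\delta|\le\eta x$ for equal widths. Thus $I\le\E[e^{-z}P_z]$, while $S=\E\,e^{-z}$. Define $\Gamma(z)=1-\int_0^1P_z^2\,d\eta$. The Schwarz inequality, together with $1-pq\ge\sqrt{(1-p^2)(1-q^2)}$ for $p,q\in[0,1]$, gives
\[
1-\int_0^1P_zP_{z'}\,d\eta\ge\sqrt{\Gamma(z)\Gamma(z')}.
\]
Then (\ref{wI}) yields
\begin{equation}\label{wGamma}
w(x)\ge x\left(\E\,e^{-z}\sqrt{\Gamma(z)}\right)^2 .
\end{equation}

The function $\Gamma$ is log-convex. Indeed, for $s=s'$ an antiquark is normally distributed about the midpoint of the quarks. In units of $u/2$, let $Y$ be its coordinate along $\vec x$ and $\sqrt\zeta$ its distance to the axis. These variables are independent, with densities $e^{-Y^2}/\sqrt\pi$ and $e^{-\zeta}$. The region $|\delta|>\eta x$ is bounded by a hyperboloid and reads
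\[
Y^2>\nu\equiv\eta^2\left[z+\frac{\zeta}{1-\eta^2}\right].
\]
Using polar coordinates in the $(Y_3,Y_4)$ plane, with angle $\omega$, one finds that $1-P_z^2$ is the average over $\zeta_3,\zeta_4,\omega$ of
\[
\max\bigl(e^{-\nu_3/\cos^2\omega},\,e^{-\nu_4/\sin^2\omega}\bigr).
\]
This is log-convex in $z$, and log-convexity is preserved by integration.

So $\log\Gamma$ lies above its tangent at $z=1$, which is known in closed form. Put
\[
e_1=\erf1\simeq0.84270,\quad e_2=\erf\sqrt2\simeq0.95450,\quad q=e\,\erfc1\simeq0.42758,
\]
and $N_k=\int_0^1\eta^ke^{-2\eta^2}d\eta$, so that
\[
N_2=\frac{\sqrt\pi\,e_2}{8\sqrt2}-\frac{e^{-2}}4\simeq0.11570,\qquad
N_4=\frac{3N_2-e^{-2}}4\simeq0.05294 .
\]
From (\ref{P}), $\partial_zP_z=q\,\eta(1-\eta^2)e^{-\eta^2}=\frac q2\,\partial_\eta(\eta^2e^{-\eta^2})$ at $z=1$. Integrations by parts give
\begin{align*}
\Gamma(1)&=1-e_1^2-\frac{2e_1}{e\sqrt\pi}+\sqrt{\frac2\pi}\,e_2
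-q\Bigl(\frac{e_2}{\sqrt2}-\frac{e_1}e\Bigr)-q^2N_2\simeq0.5244,\\
\Gamma'(1)&=-q\Bigl[\frac1e-\Bigl(\frac2{\sqrt\pi}+q\Bigr)N_2+2qN_4\Bigr]\simeq-0.0997 .
\end{align*}
Thus $\Gamma(1)>0.524$ and $0.185<-\Gamma'(1)/\Gamma(1)<0.2$. It follows that
\[
\Gamma(z)\ge0.524\,e^{0.185}\,e^{-z/5}>0.63\,e^{-z/5}\qquad(z\ge0).
\]
With (\ref{wGamma}), this proves (\ref{w}).

It remains to integrate $f-1=2e^{-0.4x^2}-(1-g)$ in (\ref{Gw}). For the Gaussian term, use the lower bound in (\ref{w}), with $0.63$ decreased to $0.093\times2.6^2$. Then use $y^2\ge2yy_0-y_0^2$, where $y=\E\,e^{-1.1x^2/u^2}$ and $y_0=e^{-1.1x^2}$. The resulting integrals are of the type $\int_0^\infty x^3e^{-\lambda x^2}dx=1/(2\lambda^2)$, and the contribution to $\mathcal G/4\pi$ is at least $0.093\,[2\,\E\,a(1/u)-1]$, with
\[
a(t)=\left(\frac{26}{15+11t^2}\right)^2 .
\]
For the other term, $1-g$ vanishes for $x\le3$ and is at most $1.02\,(1-3/x)$ beyond. Also $S(x)\le4e^{-2}u_4/x^4$, from (\ref{S}). The upper bound in (\ref{w}) limits the loss to
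\[
1.02\times16\,e^{-4}u_4^2\int_3^\infty\Bigl(1-\frac3x\Bigr)\frac{dx}{x^5}
=\frac{1.02\times16\,e^{-4}u_4^2}{1620}<0.0034 .
\]
Hence
\begin{equation}\label{Gfinal}
\mathcal G/4\pi\ge0.093\,[2\,\E\,a(1/u)-1]-0.0034 .
\end{equation}

\section{Kinetic cost}
For a radial function,
\[
\int[f(|\vec x+\vec\xi|)-f(x)]^2d^3x\le\frac{\xi^2}3\,\|\vec\nabla f\|^2 ,
\]
and so $\mathcal D\le\frac14\|\vec\nabla f\|^2\int_0^\infty jS\,d\xi$. From (\ref{f}),
\[
\frac{\|\vec\nabla f\|^2}{4\pi}\le2.56\,\frac{3\sqrt\pi}{8}\,0.8^{-5/2}+3.06+12.24\,e^{-3.6}<6.37 .
\]
Now $S(\xi)e^{\xi^2}$ is convex in $\xi^2$ and equals $1\le u_1$ at the origin. So $S-u_1e^{-\xi^2}$ changes sign at most once, from negative to positive. Its integral over $[0,\infty)$ vanishes, and therefore its integral over any $[0,Z]$ is non-positive. The rule (\ref{rule}) gives $\int jS\le c\,u_1$, and
\begin{equation}\label{Dfinal}
\mathcal D/4\pi\le\tfrac14\times6.37\,c\,u_1<0.075\,u_1 .
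\end{equation}

In $\mathcal X$, one has $[f(x)-f(x')]^2\le L^2(x-x')^2$, with $L^2=\max f'^2=3.2/e$. Write $d^3x\,d^3x'=8\pi^2xx'\xi\,dx\,dx'\,d\xi$, and keep only $|x-x'|\le\xi$ among the triangle conditions. Let $W(x)=xS(x)$ for $x>0$ and $W=0$ otherwise, and let $C(y)=\int W(x)W(x+y)\,dx$. Then
\[
\frac{\mathcal X}{4\pi}\le\frac{L^2}4\int_0^\infty j\,\theta\,d\xi,\qquad
\theta(\xi)=\frac3{2\xi^3}\int_{-\xi}^{\xi}y^2\,C(y)\,dy .
\]
By the Schwarz and Minkowski inequalities, and $u_{3/2}^2\le u_2^{3/2}\le u_2^2$,
\[
\theta\le C(0)=\int W^2dx\le\frac{\sqrt\pi}{8\sqrt2}\,u_{3/2}^2<0.157\,u_2^2 .
\]
Exchanging the order of integration also gives
\[
\int_0^\infty\theta\,d\xi=\frac34\Bigl(\int W\,dx\Bigr)^2=\frac3{16}\,u_2^2 .
\]
Consequently,
\[
\int_0^Z\theta\,d\xi\le u_2^2\,\min\Bigl(0.157Z,\frac3{16}\Bigr)\le0.234\,u_2^2\int_0^Ze^{-\xi^2}d\xi .
\]
The last step holds because the final integral is increasing and concave in $Z$, and exceeds $0.804$ at $Z=1.19$. Applying (\ref{rule}) again,
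\begin{equation}\label{Xfinal}
\mathcal X/4\pi\le\tfrac14\times0.234\,L^2c\,u_2^2<0.00325\,u_2^2 .
\end{equation}

\section{Stability of the tetraquark}
The masses have now disappeared. Since $1\le u_2\le2.07$, one has $u_2^2\le3.07u_2-2.07$. Collecting (\ref{Gfinal}), (\ref{Dfinal}) and (\ref{Xfinal}), with $t=1/u$,
\begin{equation}\label{balance}
\frac{10^3}{4\pi}\,(\mathcal G-\mathcal D-\mathcal X)\ge\E\bigl[186\,a(t)-75u-10u^2\bigr]-89.7 .
\end{equation}
The average is controlled by an elementary inequality. For all $u>0$,
\begin{equation}\label{elem}
186\,a(t)+\beta\,(t-1)-Q(u)\ge101,
\end{equation}
where $Q(u)=75u+10u^2-\frac32u^4$ and $\beta=186\times\frac{22}{13}-85\simeq229.77$.

For $t\le0.43$, the function $a$ is concave, as $a''$ has the sign of $11t^2-3$. The sum of the first two terms of (\ref{elem}) exceeds $329$ at $t=0$ and $302$ at $t=0.43$, and hence exceeds $302$ in between. The maximum of $Q$, reached near $u=2.79$, is less than $200$. This proves (\ref{elem}) in that range.

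For $t\ge0.43$, use $Q\le85u$, which holds because $10u-\frac32u^3<10$, and the identities
\[
u=1-(t-1)+\frac{(t-1)^2}t,\qquad a(t)=1-\frac{22}{13}(t-1)+(t-1)^2\,b(t),
\]
with
\[
b(t)=\frac{2662t^3+1089t^2+6776t+913}{13\,(15+11t^2)^2}.
\]
The left-hand side of (\ref{elem}) is then at least $101+(t-1)^2(186\,b-85/t)$. It suffices to have $t\,b\ge6/13>85/186$, that is,
\[
1936t^4+1089t^3+4796t^2+913t\ge1350 .
\]
This polynomial is increasing and exceeds $1430$ at $t=0.43$. So (\ref{elem}) is proved.

Averaging (\ref{elem}), with $\E\,t\le1$ and $u_4\le4.26$ from (\ref{moments}), shows that the right-hand side of (\ref{balance}) is at least
\[
101-6.39-89.7>4.9 .
\]
Each of the four terms of $\Psi$ has norm $\|f\|/4$. Hence
\[
\frac{\|\Psi\|^2}{4\pi}\le\frac{\|f\|^2}{4\pi}\le\bigl(\sqrt{2.48}+\sqrt{459}\bigr)^2<530 .
\]
By (\ref{split}) and the variational principle, $E_4\le2E_2-9.2\times10^{-6}$. Since $2E_2<2.26$ by (\ref{E2}), the inequality (\ref{main}) follows.

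One should finally check that no continuum starts below $2E_2$. Equation (\ref{gsr}), with $F_A$ in place of $\Phi$ and arbitrary $\chi$, shows that $\sum T_i+V_A\ge2E_2$, and similarly for $V_B$. Let $\varrho$ be the largest of the six distances $r_{ij}$, so that $V_4\ge\varrho$ and $V_A+V_B\ge2\varrho$. For large $\Lambda$, cover the configuration space by
\[
\{V_A<\Lambda<\varrho\},\qquad\{V_B<\Lambda<\varrho\},\qquad
\{\varrho<2\Lambda\}\cup\{\min(V_A,V_B)>\Lambda/2\}.
\]
In the first two sets, $U=V_A$ and $U=V_B$, respectively. In the third, $U\ge\Lambda/2\ge2E_2$ unless $\varrho<2\Lambda$.

Take a quadratic partition of unity subordinate to these sets, with gradients $O(1/\Lambda)$. The error in the localisation formula \cite{LY} is bounded by a constant times $\int J\min(1,\xi^2/\Lambda^2)\,d^3\xi$, which tends to zero. Thus
\[
H\ge2E_2-o(1)-2E_2\,\mathbf 1_{\{\varrho<2\Lambda\}}\qquad(\Lambda\to\infty).
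\]
By Rellich's theorem, the expectation value of the last term tends to zero along any sequence of bounded energy that converges weakly to zero. So there is no essential spectrum below $2E_2$, and $E_4$ is an isolated eigenvalue. The argument is unchanged if $V_4$ is omitted. This completes the proof.

\section{Outlook}
With pairwise forces, relativistic kinematics raises the mass ratio required for binding \cite{RVV}. With minimal strings there is no critical ratio at all, and even four massless constituents are bound. For the purely confining model, a failure to find this state, as in \cite{CP}, must therefore be attributed to the trial wave function and not to the kinematics. The rearrangement of the two strings suffices, as already noticed numerically in the non-relativistic case \cite{VVR}.

The result concerns the Hamiltonian (\ref{H}), in which the potential is instantaneous and the flux adjusts adiabatically. It does not cover the Coulomb and spin-dependent terms, nor the colour algebra and the Pauli principle, which are known to matter \cite{BC}. The Gaussian representation (\ref{mix}) relies only on $e^{-\tau v(r)}$ being a positive superposition of Gaussians for the meson potential $v$, and this is also true of a Coulomb-plus-linear potential. Such a potential seems the natural next case to examine.

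\end{document}
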